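\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\PExp}{PExp}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AH}{AH}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\Z}{\mathbb{Z}}
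\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\powser}[1]{[\![{#1}]\!]}

\title{A Converse to the Universal Exponential Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehrle, Rose, and Stapleton attach a logarithm to every exponential element of a partition ring and prove an exponential relation after applying their monad $\PD$. We prove a converse. For every lax symmetric monoidal partition functor, with no hypothesis on torsion, we determine which series are logarithms: in degree $m$ there is one congruence for each prime dividing $m$. For global power functors and $H_\infty$-ring spectra the congruences become linear, generalizing Dwork's lemma, and we compute the kernel and cokernel of the logarithm. In general, we give a form of the exponential relation that holds before applying $\PD$, and we show that through degree $n$ the kernel and cokernel are killed by $\lcm(1,\ldots,n)$. This bound is optimal. Applications include a Dwork lemma for Morava $E$-theory and a calculation of the automorphism group of the partition ring that corepresents exponential elements.
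\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite group $G$, the symmetric powers and the Adams operations on $RU(G)$ determine one another through the formula
\[
\sum_{m\geq 0}\beta^mt^m=\exp\Big(\sum_{k\geq 1}\frac{\psi^k}{k}t^k\Big).
\]
Two classical facts complete this formula. First, it can be written without denominators, as Newton's identity $m\beta^m=\sum_k\psi^k\beta^{m-k}$. Second, it has a converse, which is a form of Dwork's lemma (see \cite{Haz,Oh}). Given $x_1,x_2,\ldots\in RU(G)$, the series $\exp(\sum_k x_kt^k/k)$ has coefficients in $RU(G)$ if and only if
\begin{equation}\label{eq:gauss}
\sum_{d\mid m}\mu(d)\,\psi^d(x_{m/d})\equiv 0 \pmod m\qquad\text{for all }m\geq 1.
\end{equation}
Mehrle, Rose, and Stapleton \cite{MRS} showed that the exponential formula, and Ganter's analogue for Morava $E$-theory \cite{Ganter}, are instances of one universal relation. Our purpose is to supply both complements for that relation.

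\bigskip

Let $R$ be a lax symmetric monoidal partition functor; we recall the definitions in Section~\ref{sec:char}. Write $\boxtimes$ for its external product and $q_k\colon R(k)\to\bar R(k)=R(k)/I_k$ for the quotient by transfers from proper refinements. A series $r=\sum r_mt^m$ with $r_m\in R(m)$ is \emph{exponential} if $r_0=1$ and $r_{i+j}$ restricts to $r_i\boxtimes r_j$ for all $i$ and $j$. Its \emph{logarithm} is $\log r=\sum_{k\geq1}q_k(r_k)t^k$. The universal exponential relation \cite[Theorem 1.2]{MRS} states that, if $R$ is a partition ring and $r$ is exponential, then
\begin{equation}\label{eq:MRS}
\eta(r)=\exp(\log r)\quad\text{in }\PD(R)\powser{\Sigma},
\end{equation}
where $\eta\colon R\to\PD(R)$ is the unit of the monad $\PD$.

This leaves two questions open. Every series has an exponential in $\PD(R)\powser{\Sigma}$ (Proposition~\ref{prop:PD}), so which series are logarithms of exponential elements of $R$ itself? And the kernel of $\eta_m$ can contain elements of order $m!$ (Remark~\ref{rem:eta}), so how much of $r$ does its logarithm remember? For $n\leq\infty$, let $\Exp_n(R)$ be the group of series that are defined and exponential through degree $n$. The two questions ask for the image and the kernel of the homomorphism
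\[
\log_n\colon\Exp_n(R)\longrightarrow\prod_{k\leq n}\bar R(k).
\]

Our first result describes the image for every $R$. Let $\ul k^{\sqcup p}$ be the partition of $\{1,\ldots,pk\}$ into $p$ consecutive blocks of size $k$.

\begin{theorem}[Theorems \ref{thm:step} and \ref{thm:image}]\label{thm:A}
Let $R$ be a lax symmetric monoidal partition functor.
\begin{enumerate}[(a)]
\item A series $\sum x_kt^k$ is the logarithm of an exponential element if and only if, for each prime $p$, the $x_k$ have lifts $y_k\in R(k)\otimes\Z_{(p)}$ such that $y_{pk}$ restricts to $y_k^{\boxtimes p}$ on $\ul k^{\sqcup p}$ for all $k$.
\item Let $r\in\Exp_{m-1}(R)$ and $y\in R(m)$. Then $r$ extends to degree $m$ with $q_m(r_m)=q_m(y)$ if and only if, for each factorization $m=pk$ with $p$ prime,
\[
\res_{\ul k^{\sqcup p}}(y)\equiv r_k^{\boxtimes p}\pmod{\res_{\ul k^{\sqcup p}}(I_m)}.
\]
\end{enumerate}
\end{theorem}

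The lifts in (a) need not form an exponential element, and they may be chosen independently for different primes. None of the congruences in (b) can be omitted. For $p$-local $R$, the proof gives a classification of the exponential elements (Theorem~\ref{thm:local}).

The congruences of Theorem~\ref{thm:A} are not linear, and they involve lifts of the $x_k$. The linear congruences \eqref{eq:gauss} use Adams operations. In general, the role of these is played by power operations for wreath products (Definition~\ref{def:wreath}). Such operations exist on the partition rings associated to a global power functor or an $H_\infty$-ring spectrum, and they give additive maps $\phi_j\colon\bar R(k)\to\bar R(jk)$ with $\phi_1=\id$. Let $\Prim R(k)\subseteq R(k)$ be the subgroup of elements killed by restriction to every proper refinement.

\begin{theorem}[Theorem \ref{thm:dwork}]\label{thm:B}
Assume that $R$ has wreath power operations. Given a series $\sum x_kt^k$, define $z_m\in\bar R(m)$ recursively by $x_m=\sum_{jk=m}\phi_j(z_k)$. The series is a logarithm if and only if $z_m\in q_m(\Prim R(m))$ for all $m$. Moreover, for $n\leq\infty$ there are isomorphisms of groups
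\[
\ker(\log_n)\cong\prod_{k\leq n}\big(\Prim R(k)\cap I_k\big),\qquad
\coker(\log_n)\cong\prod_{k\leq n}\frac{R(k)}{\Prim R(k)+I_k}.
\]
\end{theorem}

For representation rings this criterion is \eqref{eq:gauss}. For Morava $E$-theory the modulus $m$ is replaced by an Euler class. Without power operations the formula for the kernel is false (Remark~\ref{rem:fail}), but the best possible bound can still be determined.

\begin{theorem}[Theorems \ref{thm:newton} and \ref{thm:lcm}]\label{thm:C}
Let $R$ be a lax symmetric monoidal partition functor.
\begin{enumerate}[(a)]
\item There are natural additive maps $\nu_k\colon\bar R(k)\to R(k)$ such that every exponential element $r$, with logarithm $\sum x_kt^k$, satisfies
\[
m\,r_m=\sum_{k=1}^m\nu_k(x_k)\,r_{m-k}\quad\text{in }R(m).
\]
\item For finite $n$, the kernel and cokernel of $\log_n$ are killed by $\lcm(1,\ldots,n)$. There is a partition ring for which both have exactly this exponent for every $n$.
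\end{enumerate}
\end{theorem}

Part (a) shows that the denominators $k!$ in the general classical exponential relation of \cite[Section 14]{MRS} can always be replaced by $k$ (Corollary~\ref{cor:classical}). We also compute the automorphism group of the partition ring $\cE$ that corepresents exponential elements, a problem deferred in \cite[Section 13]{MRS}. It is $W(\Z)\rtimes(\Z/2)^2$, where $W(\Z)$ is the ring of big Witt vectors.

Several special cases and ingredients appear in earlier work. When $R$ is symmetric monoidal, an exponential element is a sequence of divided powers in a Hopf algebra. Over a field, the problem of extending such sequences was studied by Sweedler \cite{Sweedler} and Newman \cite{Newman}; Newman showed that there is no obstruction in degrees prime to the characteristic. The idempotents behind Theorem~\ref{thm:A} come from Cartier's theory of typical curves \cite{Cartier}. We make them act on partition functors in the way that Dress makes Burnside rings act on Mackey functors \cite{Dress}. The proof of Theorem~\ref{thm:B} is modelled on the necklace coordinates for Witt vectors \cite{MR,Oh} and on Joyal's logarithm for species \cite{Joyal}.

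The closest precedent in topology is the ring $\mathbb W_E(A)$ of Burklund, Schlank, and Yuan \cite{BSY}. Rezk \cite{Rezk} describes it as the set of exponential elements of $E^0(B\Sigma_{(-)})\otimes_{E^0}A$, and his ghost map is the logarithm. In that setting he shows that an element is determined by its components in $p$-power degrees. He also derives a necessary congruence on ghost components by restricting to $p$ equal blocks, and he relates ghost components to Hecke operators \cite[Sections 3, 6, and 11]{Rezk}. His arguments use Strickland's calculations \cite{Str}, which are particular to Morava $E$-theory.

\subsection*{Organization}
Section~\ref{sec:char} describes the action of characters on partition functors, and Section~\ref{sec:exp} introduces the groups $\Exp_n(R)$. We prove Theorem~\ref{thm:C} in Section~\ref{sec:integral}, Theorem~\ref{thm:A} in Section~\ref{sec:image}, and Theorem~\ref{thm:B} in Section~\ref{sec:wreath}. Section~\ref{sec:examples} treats representation rings, Morava $E$-theory, Burnside rings, and $\cE$.

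\section{Partition functors and characters}\label{sec:char}

In this section we fix notation and make the characters of symmetric groups act on an arbitrary partition functor.

For a partition $\Lambda$ of a finite set, $\Sigma_\Lambda$ is the group of permutations preserving each block. We write $\Gamma\leq\Lambda$ if $\Gamma$ refines $\Lambda$, and $\ul m$ for the indiscrete partition of $[m]=\{1,\ldots,m\}$. A \emph{partition functor} $M$ \cite[Section 3]{MRS} has abelian groups $M(\Lambda)$, functorial in isomorphisms of partitions, with $\Sigma_\Lambda$ acting trivially on $M(\Lambda)$. For $\Gamma\leq\Lambda$ it has restrictions $\res^\Lambda_\Gamma$ and transfers $\tr_\Gamma^\Lambda$. These are transitive, are compatible with isomorphisms, and satisfy
\[
\res^\Lambda_\Omega\tr_\Gamma^\Lambda(y)=\sum_{[\sigma]\in\Sigma_\Omega\backslash\Sigma_\Lambda/\Sigma_\Gamma}\tr^\Omega_{\Omega\cap\sigma\Gamma}\res^{\sigma\Gamma}_{\Omega\cap\sigma\Gamma}(\sigma y).
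\]
We omit superscripts that are clear from context and abbreviate $M(\ul m)$ to $M(m)$. Let $I_\Lambda\subseteq M(\Lambda)$ be generated by transfers from proper refinements, with quotient map $q_\Lambda\colon M(\Lambda)\to\bar M(\Lambda)$. For $m\geq1$, an element of $M(m)$ is \emph{primitive} if it restricts to zero on every proper refinement.

A \emph{lax symmetric monoidal} partition functor $R$ also has a unit $1\in R(0)$ and associative, symmetric products $\boxtimes\colon R(\Lambda)\otimes R(\Omega)\to R(\Lambda\sqcup\Omega)$, natural in isomorphisms, restrictions, and transfers. The \emph{transfer product} $yz=\tr_{\ul i\sqcup\ul j}^{\ul{i+j}}(y\boxtimes z)$ makes $R[\Sigma]=\bigoplus_mR(m)$ and $R\powser{\Sigma}=\prod_mR(m)$ into commutative rings. We call $R$ a \emph{partition ring} if, in addition, each $R(\Lambda)$ is a commutative ring, restrictions and external products are ring maps, and Frobenius reciprocity holds.

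Let $\Ao$ be the partition ring of virtual characters, $\Ao(\Lambda)=RU(\Sigma_\Lambda)$. We use the following classical facts \cite[I.2 and I.7]{Mac}. The permutation characters $[\Lambda/\Gamma]$ of the sets $\Sigma_\Lambda/\Sigma_\Gamma$ form a basis of $\Ao(\Lambda)$, indexed by the $\Sigma_\Lambda$-orbits of refinements $\Gamma\leq\Lambda$. The ring $\Ao[\Sigma]$ is the ring of symmetric functions $\Z[h_1,h_2,\ldots]$, where $h_m$ is the trivial character of $\Sigma_m$. Let $\pi_k$ be the $k$th power sum. A class function $a$ on $\Sigma_m$ corresponds to $\frac1{m!}\sum_\sigma a(\sigma)\pi_\sigma$, where $\pi_\sigma$ is the product of the $\pi_k$ over the cycle lengths of $\sigma$. In particular, $\pi_k\in\Ao(k)$ has the value $k$ on $k$-cycles and vanishes elsewhere. Finally,
\begin{equation}\label{eq:classical}
\sum_{m\geq0}h_mt^m=\exp\Big(\sum_{k\geq1}\frac{\pi_k}{k}t^k\Big),\qquad mh_m=\sum_{k=1}^m\pi_kh_{m-k}.
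\end{equation}

For a partition functor $M$ and $y\in M(\Lambda)$, set $[\Lambda/\Gamma]*y=\tr_\Gamma^\Lambda\res_\Gamma^\Lambda(y)$, and extend linearly.

\begin{lemma}\label{lem:module}
This makes $M(\Lambda)$ into an $\Ao(\Lambda)$-module, and
\begin{gather*}
\res_\Omega(a*y)=\res_\Omega(a)*\res_\Omega(y),\qquad a*\tr_\Omega(z)=\tr_\Omega(\res_\Omega(a)*z).
\end{gather*}
If $M$ is lax symmetric monoidal, then $(a\boxtimes b)*(y\boxtimes z)=(a*y)\boxtimes(b*z)$.
\end{lemma}

\begin{proof}
Let $\sigma$ run over representatives of $\Sigma_\Omega\backslash\Sigma_\Lambda/\Sigma_\Gamma$. Since $\Sigma_\Lambda$ acts trivially on $M(\Lambda)$, the double coset formula gives
\[
\res_\Omega\tr_\Gamma\res_\Gamma(y)=\sum_\sigma\tr^\Omega_{\Omega\cap\sigma\Gamma}\res^\Lambda_{\Omega\cap\sigma\Gamma}(y),\qquad
\tr_\Gamma\res_\Gamma\tr_\Omega(z)=\sum_\sigma\tr^\Lambda_{\Omega\cap\sigma\Gamma}\res^\Omega_{\Omega\cap\sigma\Gamma}(z).
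\]
As $\res_\Omega[\Lambda/\Gamma]=\sum_\sigma[\Omega/\Omega\cap\sigma\Gamma]$, these are the two displayed identities for $a=[\Lambda/\Gamma]$. The product of $[\Lambda/\Omega]$ and $[\Lambda/\Gamma]$ is $\sum_\sigma[\Lambda/\Omega\cap\sigma\Gamma]$, so applying $\tr_\Omega^\Lambda$ to the first identity proves associativity. The last assertion is the naturality of $\boxtimes$.
\end{proof}

The next lemma converts information about the support of a character into information about its action.

\begin{lemma}\label{lem:support}
Let $\cF$ be a set of refinements of $\Lambda$ that is closed under refinement and under the action of $\Sigma_\Lambda$. Suppose that $a\in\Ao(\Lambda)\otimes\Q$ vanishes on every permutation whose partition into cycles lies outside $\cF$. Then the expansion of $a$ involves only basis elements $[\Lambda/\Gamma]$ with $\Gamma\in\cF$.
\end{lemma}

\begin{proof}
Suppose not, and choose $\Gamma\notin\cF$ occurring in $a$ with as few blocks as possible. Let $\sigma$ be a permutation whose cycles are the blocks of $\Gamma$. The value $[\Lambda/\Omega](\sigma)$ is nonzero exactly when $\Gamma$ refines a $\Sigma_\Lambda$-translate of $\Omega$. Such an $\Omega$ lies outside $\cF$, so if it occurs in $a$ it is a translate of $\Gamma$. Hence $a(\sigma)\neq0$, a contradiction.
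\end{proof}

In particular, if $a\in\Ao(m)$ has the value $c$ on $m$-cycles, then $a-c$ is a combination of the $[\ul m/\Gamma]$ with $\Gamma<\ul m$. Therefore
\begin{equation}\label{eq:cycle}
q_m(a*y)=c\,q_m(y)\ \text{ for }y\in M(m),\qquad a*u=cu\ \text{ for }u\in\Prim M(m).
\end{equation}

A \emph{compatible family} on $\ul m$ is a collection $z=(z_\Lambda)_{\Lambda<\ul m}$ with $z_\Lambda\in M(\Lambda)$ that is preserved by restrictions and by the action of $\Sigma_m$. If $a=\sum_{\Gamma<\ul m}a_\Gamma[\ul m/\Gamma]$ vanishes on $m$-cycles, we define
\[
a*z=\sum a_\Gamma\tr_\Gamma(z_\Gamma)\in I_m.
\]
This equals $a*y$ when $z$ is the family of restrictions of an element $y$. For any compatible family, the first calculation in the proof of Lemma~\ref{lem:module} gives
\begin{equation}\label{eq:family}
\res_\Lambda(a*z)=\res_\Lambda(a)*z_\Lambda\qquad\text{for }\Lambda<\ul m.
\end{equation}
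We call $M$ \emph{$p$-local} if its values are $\Z_{(p)}$-modules. In that case all of the above applies to $a\in\Ao(\Lambda)\otimes\Z_{(p)}$.

\section{Exponential elements and their logarithms}\label{sec:exp}

In this section we show that exponential elements form a group and that the logarithm becomes bijective after applying $\PD$. From now on, $R$ is a lax symmetric monoidal partition functor.

\begin{definition}
For $0\leq n\leq\infty$, let $\Exp_n(R)$ be the set of series $r=\sum_{m\leq n}r_mt^m$ with $r_m\in R(m)$ and $r_0=1$ such that
\[
\res_{\ul i\sqcup\ul j}(r_{i+j})=r_i\boxtimes r_j\qquad\text{whenever }i+j\leq n.
\]
Set $\log_n(r)=\sum_{1\leq k\leq n}q_k(r_k)t^k$, regarded as an element of $\prod_{k\leq n}\bar R(k)$. We drop the subscript when $n=\infty$.
\end{definition}

For a partition $\Lambda$ with blocks $B$, write $r_\Lambda=\boxtimes_Br_{|B|}\in R(\Lambda)$. An exponential element satisfies $\res_\Lambda(r_m)=r_\Lambda$ for all $\Lambda\leq\ul m$. In particular, its first nonzero coefficient of positive degree is primitive.

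Make $\bigoplus_{i,j}R(\ul i\sqcup\ul j)$ into a commutative ring by applying $\boxtimes$ and then transferring along
\[
\ul i\sqcup\ul j\sqcup\ul{i'}\sqcup\ul{j'}\longrightarrow\ul{i+i'}\sqcup\ul{j+j'}.
\]
The summands with $j=0$ and those with $i=0$ give two ring maps $\iota_1,\iota_2$ from $R[\Sigma]$ to this ring, and $\iota_1(y)\iota_2(z)=y\boxtimes z$. For $y\in R(m)$, let $\Delta(y)=\sum_{i+j=m}\res_{\ul i\sqcup\ul j}(y)$. The double cosets $(\Sigma_i\times\Sigma_j)\backslash\Sigma_m/(\Sigma_a\times\Sigma_b)$ correspond to the $2\times2$ matrices of natural numbers with row sums $i,j$ and column sums $a,b$. The double coset formula therefore says that $\Delta$ is a ring map. In this notation, the equations defining exponential and primitive elements are
\begin{equation}\label{eq:Delta}
\Delta(r)=\iota_1(r)\iota_2(r)\qquad\text{and}\qquad\Delta(u)=\iota_1(u)+\iota_2(u).
\end{equation}

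\begin{lemma}\label{lem:group}
The set $\Exp_n(R)$ is a group under the transfer product truncated above degree $n$, and $\log_n$ is a homomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta}, $\Exp_n(R)$ is the equalizer of two homomorphisms out of the group of series with constant term $1$. Products of elements of positive degree are transfers, so $(rs)_k\equiv r_k+s_k$ modulo $I_k$.
\end{proof}

Recall from \cite[Sections 4--6]{MRS} that $\PD(R)(\Lambda)=(\bigoplus_{\Gamma\leq\Lambda}\bar R(\Gamma))^{\Sigma_\Lambda}$. Restrictions are projections, external products are taken componentwise, and $\eta(y)_\Gamma=q_\Gamma\res_\Gamma(y)$. Thus an element $f$ of $\PD(R)\powser{\Sigma}$ is an isomorphism-invariant family $f_\Gamma\in\bar R(\Gamma)$ indexed by all partitions. In these terms the transfer product is
\[
(fg)_\Gamma=\sum_{\Gamma=\Gamma'\sqcup\Gamma''}f_{\Gamma'}\boxtimes g_{\Gamma''},
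\]
where the sum is over ordered splittings of the set of blocks. If $f$ has constant term zero, let $\gamma_j(f)_\Gamma$ be the sum of $f_{\Gamma_1}\boxtimes\cdots\boxtimes f_{\Gamma_j}$ over the unordered splittings of the set of blocks into $j$ nonempty parts. Then $f^j=j!\,\gamma_j(f)$, and we set $\exp(f)=\sum_j\gamma_j(f)$.

\begin{prop}\label{prop:PD}
The map $\exp\colon\prod_{k\geq1}\bar R(k)\to\Exp(\PD(R))$ is a bijection, and $\eta(r)=\exp(\log r)$ for all $r\in\Exp(R)$.
\end{prop}

\begin{proof}
A series $x=\sum x_kt^k$ is a family supported on partitions with one block, so $\exp(x)_\Gamma=\boxtimes_Bx_{|B|}$. A family $f$ with constant term $1$ is exponential if and only if $f_{\Gamma'\sqcup\Gamma''}=f_{\Gamma'}\boxtimes f_{\Gamma''}$ for all $\Gamma'$ and $\Gamma''$. This says that $f=\exp(x)$ with $x_k=f_{\ul k}$. Finally, $\eta(r)_\Gamma=q_\Gamma(r_\Gamma)=\boxtimes_Bq_{|B|}(r_{|B|})$.
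\end{proof}

For a partition ring, the second assertion is \eqref{eq:MRS}.

\section{The integral exponential relation}\label{sec:integral}

In this section we prove a form of the exponential relation in $R\powser{\Sigma}$ and find the optimal denominators for inverting the logarithm.

The character $\pi_k$ restricts to zero on every proper refinement of $\ul k$. By Lemma~\ref{lem:module}, the operator $\pi_k*(-)$ kills $I_k$ and takes primitive values. It therefore defines a natural additive map
\[
\nu_k\colon\bar R(k)\to\Prim R(k),\qquad\nu_k(q_k(y))=\pi_k*y.
\]
By \eqref{eq:cycle}, both $q_k\nu_k$ and the restriction of $\nu_kq_k$ to $\Prim R(k)$ are multiplication by $k$. In particular, $k$ kills $\Prim R(k)\cap I_k$.

\begin{theorem}\label{thm:newton}
Let $r\in\Exp_n(R)$ have logarithm $\sum x_kt^k$, and let $\rho\colon\Z[h_i\mid i\leq n]\to R[\Sigma]$ be the ring map with $\rho(h_i)=r_i$. Then $\rho(\pi_k)=\nu_k(x_k)$ for $k\leq n$. Consequently,
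\begin{equation}\label{eq:newton}
m\,r_m=\sum_{k=1}^m\nu_k(x_k)\,r_{m-k}\qquad\text{for }m\leq n.
\end{equation}
\end{theorem}

\begin{proof}
For $\Lambda\leq\ul k$ we have $[\ul k/\Lambda]=\prod_Bh_{|B|}$ and $[\ul k/\Lambda]*r_k=\tr_\Lambda(r_\Lambda)=\prod_Br_{|B|}$. Hence $\rho(a)=a*r_k$ for all $a\in\Ao(k)$. Take $a=\pi_k$ and apply $\rho$ to the second identity in \eqref{eq:classical}.
\end{proof}

Let $K$ be a commutative ring, and let $\epsilon_\Lambda\colon R(\Lambda)\to K$ be additive maps that are invariant under isomorphisms and transfers, preserve the unit, and carry $\boxtimes$ to multiplication. In \cite[Section 14]{MRS} it is shown that every exponential element satisfies $\sum\epsilon_m(r_m)t^m=\exp(\sum\ell_k(x_k)t^k/k!)$ in the ring of divided power series over $K$. Here
\[
\ell_k(q_k(y))=\sum_{\Gamma\leq\ul k}\mu(\Gamma,\ul k)\,|\Sigma_\Gamma|\,\epsilon_\Gamma(\res_\Gamma(y)),
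\]
and $\mu$ is the M\"obius function of the lattice of partitions.

\begin{cor}\label{cor:classical}
Let $T_k=\epsilon_k\nu_k\colon\bar R(k)\to K$. Then $\ell_k=(k-1)!\,T_k$, and every exponential element $r$ with logarithm $\sum x_kt^k$ satisfies
\[
m\,\epsilon_m(r_m)=\sum_{k=1}^mT_k(x_k)\,\epsilon_{m-k}(r_{m-k})\quad\text{in }K.
\]
\end{cor}

\begin{proof}
The identity is the image of \eqref{eq:newton} under the ring map $\epsilon\colon R[\Sigma]\to K$. We have $\ell_k(q_k(y))=\epsilon_k(a*y)$ with
\[
a=\sum_\Gamma\mu(\Gamma,\ul k)\,|\Sigma_\Gamma|\,[\ul k/\Gamma]=\sum_\Gamma\mu(\Gamma,\ul k)\sum_{\sigma\in\Sigma_\Gamma}\pi_\sigma.
\]
By M\"obius inversion only the $k$-cycles contribute, so $a=(k-1)!\,\pi_k$.
\end{proof}

For finite $n$ and $k\leq n$, set
\[
L_n=\lcm(1,\ldots,n),\qquad d_{k,n}=k\prod_{\substack{p\leq n/k\\ p\text{ prime}}}p.
\]

\begin{theorem}\label{thm:lcm}
Let $n$ be finite.
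\begin{enumerate}[(a)]
\item If $x_k\in d_{k,n}\bar R(k)$ for all $k\leq n$, then $\sum x_kt^k$ is in the image of $\log_n$.
\item There is a natural homomorphism $X_n\colon\prod_{k\leq n}\bar R(k)\to\Exp_n(R)$ with
\[
\log_n(X_n(x))=L_nx\qquad\text{and}\qquad X_n(\log_n(r))=r^{L_n}.
\]
Hence $L_n$ kills the kernel and cokernel of $\log_n$.
\item If $\log_n(r)=\log_n(s)$, then $L_m(r_m-s_m)=0$ for all $m\leq n$.
\item Let $K=\Z\oplus\Q/\Z$, with $\Q/\Z$ an ideal of square zero. For the partition ring $\Ao\otimes K$, none of the constants in (a) and (c) can be decreased, and the kernel and cokernel of $\log_n$ both have exponent $L_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be an integer divisible by every prime $p\leq n/k$. The polynomial
\[
f_{k,c}(T)=\sum_{j\leq n/k}\frac{c^j}{j!}T^j
\]
has integer coefficients, and $f_{k,c}(S+T)$ agrees with $f_{k,c}(S)f_{k,c}(T)$ in total degrees at most $n/k$. By \eqref{eq:Delta}, $u\mapsto f_{k,c}(ut^k)$ is a homomorphism $\Prim R(k)\to\Exp_n(R)$. For $u=\nu_k(x)$, the logarithm of $f_{k,c}(ut^k)$ is $ckx\,t^k$. This proves (a).

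If $p\leq n/k$, then $pk$ divides $L_n$, so we may take $c=L_n/k$. Define
\[
X_n(x)=\prod_{k\leq n}f_{k,L_n/k}\big(\nu_k(x_k)t^k\big).
\]
Then $\log_n(X_n(x))=L_nx$. By \eqref{eq:classical}, the identity $(\sum h_mt^m)^{L_n}=\prod_kf_{k,L_n/k}(\pi_kt^k)$ holds through degree $n$ over $\Q$, and hence over $\Z$. Applying the map $\rho$ of Theorem~\ref{thm:newton} gives $r^{L_n}=X_n(\log_n(r))$. This proves (b).

For (c), write $r=vs$ with $\log_n(v)=0$. By \eqref{eq:newton}, $iv_i=0$ for all $i$. Hence $L_m$ kills $r_m-s_m=\sum_{i=1}^mv_is_{m-i}$.

For (d), consider first $\Ao$, which is a retract of $\Ao\otimes K$. Its transfer quotient in degree $k$ is $\Z$, by evaluation on a $k$-cycle, and $\nu_k(d)=d\pi_k$. If $dt^k=\log_n(r)$, then \eqref{eq:newton} forces $r=\exp(d\pi_kt^k/k)$ through degree $n$. The ring map $\Ao[\Sigma]\to\Z$ with $h_i\mapsto1$ sends $\pi_k$ to $1$, so $(d/k)^j/j!$ is an integer for all $j\leq n/k$. Hence $d_{k,n}$ divides $d$. This shows that (a) is optimal. It also shows that the exponent of the cokernel is divisible by every $k\leq n$.

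Now let $u=\pi_k\otimes\frac1k\in\Ao(k)\otimes\Q/\Z$. This element is primitive, $u\boxtimes u=0$, and $q_k(u)=k\cdot\frac1k=0$. Thus $v=1+ut^k$ lies in the kernel of $\log_n$. The map $h_i\mapsto1$ shows that $uh_{m-k}$ has order $k$ for all $m\geq k$. So $v$ has order $k$. Moreover, the exponential elements $h=\sum h_mt^m$ and $vh$ have the same logarithm, and they differ in degree $m$ by an element of order $k$. Letting $k$ vary finishes the proof.
\end{proof}

\begin{remark}\label{rem:eta}
For $R=\Ao\otimes K$, the map $\eta$ is the character map tensored with $K$. It kills $h_1^m\otimes\frac1{m!}$, which has order $m!$. So the bound in (c) cannot be obtained from \eqref{eq:MRS} by bounding the kernel of $\eta_m$.
\end{remark}

\section{The image of the logarithm}\label{sec:image}

In this section we prove the converse to the exponential relation. The main step is to show that, after localizing at $p$, an element with the correct restriction to $p$ equal blocks can be changed by a transfer so that all of its restrictions are correct.

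Fix a prime $p$ and write $m=jp^i$ with $j$ prime to $p$. Let $\theta_m$ be the class function on $\Sigma_m$ that is $1$ on permutations whose cycle lengths all lie in $\{j,jp,jp^2,\ldots\}$ and $0$ elsewhere. It is idempotent, it has the value $1$ on $m$-cycles, and
\begin{equation}\label{eq:theta}
\res_{\ul k^{\sqcup p}}(\theta_{pk})=\theta_k^{\boxtimes p}.
\end{equation}

\begin{lemma}\label{lem:theta}
We have $\theta_m\in\Ao(m)\otimes\Z_{(p)}$. If $\theta_m(\sigma)\neq0$ and $\sigma$ is not an $m$-cycle, then $p$ divides $m$ and the cycles of $\sigma$ can be grouped into $p$ sets with $m/p$ elements each.
\end{lemma}

\begin{proof}
As a symmetric function in variables $Y_\alpha$, $\theta_m$ is the coefficient of $t^m$ in
\[
\exp\Big(\sum_{b\geq0}\frac{\pi_{jp^b}}{jp^b}t^{jp^b}\Big)=\prod_\alpha\AH\big((Y_\alpha t)^j\big)^{1/j}.
\]
Here $\AH(T)=\exp(\sum_bT^{p^b}/p^b)$ is the Artin--Hasse series, which has coefficients in $\Z_{(p)}$. As $j$ is prime to $p$, so does its $j$th root. This proves the first claim.

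For the second, the cycle lengths of $\sigma$ have the form $jp^b$ with $b<i$, so $i\geq1$. List them in decreasing order. Each length divides $m/p$ and all earlier lengths. The partial sums therefore cannot jump over a multiple of $m/p$, and cutting the list at these multiples gives the grouping.
\end{proof}

\begin{prop}\label{prop:correct}
Let $M$ be a $p$-local partition functor, let $z$ be a compatible family on $\ul m$, and let $y\in M(m)$. If $m=pk$, assume that $\res_{\ul k^{\sqcup p}}(y)=z_{\ul k^{\sqcup p}}$; if $p\nmid m$, assume nothing. Then
\[
y'=\theta_m*y+(1-\theta_m)*z
\]
is the unique element of $M(m)$ such that $\res_\Lambda(y')=z_\Lambda$ for all $\Lambda<\ul m$ and $\theta_m*y'=\theta_m*y$. It satisfies $q_m(y')=q_m(y)$.
\end{prop}

\begin{proof}
Set $w_\Lambda=\res_\Lambda(y)-z_\Lambda$. These elements form a compatible family, and \eqref{eq:family} gives
\[
\res_\Lambda(y')-z_\Lambda=\res_\Lambda(\theta_m)*w_\Lambda.
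\]
Fix $\Lambda<\ul m$. Let $\cF$ be the set of $\Gamma\leq\Lambda$ that refine some partition of $[m]$ into $p$ blocks of equal size; it is empty if $p\nmid m$. Any such partition is a translate of $\ul k^{\sqcup p}$, so $w_\Gamma=0$ for all $\Gamma\in\cF$. The group $\Sigma_\Lambda$ contains no $m$-cycle. By Lemmas~\ref{lem:theta} and~\ref{lem:support}, $\res_\Lambda(\theta_m)$ is a $\Z_{(p)}$-linear combination of the $[\Lambda/\Gamma]$ with $\Gamma\in\cF$. For these $\Gamma$ we have $[\Lambda/\Gamma]*w_\Lambda=\tr_\Gamma(w_\Gamma)=0$. Hence $\res_\Lambda(y')=z_\Lambda$.

Any element $y''$ whose family of restrictions is $z$ satisfies $y''=\theta_m*y''+(1-\theta_m)*z$. Taking $y''=y'$ gives $\theta_m*y'=\theta_m*y$, and the same equation gives uniqueness. The last assertion follows from \eqref{eq:cycle}.
\end{proof}

An element $r\in\Exp_{m-1}(R)$ determines a compatible family $(r_\Lambda)_{\Lambda<\ul m}$. The series $r+yt^m$ is exponential if and only if $\res_\Lambda(y)=r_\Lambda$ for all $\Lambda<\ul m$. We apply the proposition to this family.

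\begin{theorem}\label{thm:step}
Let $r\in\Exp_{m-1}(R)$ and $x\in\bar R(m)$. The following are equivalent:
\begin{enumerate}[(a)]
\item There is a lift $r_m\in R(m)$ of $x$ such that $r+r_mt^m\in\Exp_m(R)$.
\item For each factorization $m=pk$ with $p$ prime, some lift of $x$ restricts to $r_k^{\boxtimes p}$ on $\ul k^{\sqcup p}$.
\end{enumerate}
When they hold, the possible $r_m$ form a coset of $\Prim R(m)\cap I_m$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Condition (a) says that $(x,(r_\Lambda))$ lies in the image of
\[
R(m)\longrightarrow\bar R(m)\oplus\bigoplus_{\Lambda<\ul m}R(\Lambda),
\]
a homomorphism with kernel $\Prim R(m)\cap I_m$. Membership in the image can be checked after localizing at each prime $p$. There it follows from (b) and Proposition~\ref{prop:correct}, applied to $R\otimes\Z_{(p)}$.
\end{proof}

\begin{example}
Every prime in (b) is needed. Let $m=pk$, let $R=\Ao\otimes\Z_{(p)}$, and take $r=\sum_{j<p}\pi_k^jt^{jk}/j!$ and $x=0$. We have $r_\Lambda=0$ whenever $\Lambda$ has a block of size not divisible by $k$. The lift $0$ thus has the correct restriction to all such $\Lambda$, and so it satisfies (b) at every prime other than $p$. But an extension would have $r_m=\pi_k^p/p!$ by \eqref{eq:newton}, and this is not $p$-integral.
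\end{example}

For $p$-local $R$ we obtain a classification of the exponential elements.

\begin{theorem}\label{thm:local}
Let $R$ be $p$-local and let $n\leq\infty$. The map $r\mapsto(\theta_k*r_k)_{k\leq n}$ is a bijection from $\Exp_n(R)$ to the set of sequences $(y_k)_{k\leq n}$ with $y_k\in\theta_k*R(k)$ and
\begin{equation}\label{eq:typical}
\res_{\ul k^{\sqcup p}}(y_{pk})=y_k^{\boxtimes p}\qquad\text{whenever }pk\leq n.
\end{equation}
The exponential element corresponding to $(y_k)$ has logarithm $\sum q_k(y_k)t^k$.
\end{theorem}

\begin{proof}
The sequence $(\theta_k*r_k)$ satisfies \eqref{eq:typical} by \eqref{eq:theta} and Lemma~\ref{lem:module}. The assertion about logarithms follows from \eqref{eq:cycle}. Given $(y_k)$, suppose inductively that there is a unique $r\in\Exp_{m-1}(R)$ with $\theta_k*r_k=y_k$ for $k<m$. Let $z=(r_\Lambda)_{\Lambda<\ul m}$ and
\[
y=y_m+(1-\theta_m)*\big((1-\theta_m)*z\big).
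\]
Since $\theta_m$ is idempotent, $\theta_m*y=y_m$. If $m=pk$, then \eqref{eq:family} and \eqref{eq:theta} give
\[
\res_{\ul k^{\sqcup p}}(y)=y_k^{\boxtimes p}+r_k^{\boxtimes p}-(\theta_k*r_k)^{\boxtimes p}=r_k^{\boxtimes p}.
\]
By Proposition~\ref{prop:correct}, there is a unique $r_m$ that extends $r$ and satisfies $\theta_m*r_m=y_m$.
\end{proof}

\begin{theorem}\label{thm:image}
Let $n\leq\infty$. A series $x=\sum_{k\leq n}x_kt^k$ is in the image of $\log_n$ if and only if, for each prime $p$, the $x_k$ have lifts $y_k\in R(k)\otimes\Z_{(p)}$ satisfying \eqref{eq:typical}.
\end{theorem}

\begin{proof}
If $x=\log_n(r)$, take $y_k=r_k$. Conversely, given lifts $y_k$ at $p$, the elements $\theta_k*y_k$ are again lifts satisfying \eqref{eq:typical}. Theorem~\ref{thm:local} gives $r^{(p)}\in\Exp_n(R\otimes\Z_{(p)})$ with logarithm $x$. It remains to glue these elements.

By \eqref{eq:newton} and induction, $m!\,r_m^{(p)}$ is a universal integer polynomial in the $\nu_k(x_k)$. It is therefore the image of an element $s\in R(m)$ that does not depend on $p$. The class of $s$ in $R(m)/m!$ vanishes at every prime, so $s=m!\,s'$ for some $s'\in R(m)$. Each difference $r_m^{(p)}-s'$ is killed by $m!$. The $m!$-torsion subgroup of $R(m)$ is the product over $p$ of the $m!$-torsion subgroups of its localizations. Hence there is $r_m\in R(m)$ that maps to $r_m^{(p)}$ for every $p$. The series $r=1+\sum_{m\geq1} r_mt^m$ is exponential with logarithm $x$, because the required equations hold at every prime.
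\end{proof}

This gives a converse to the relation between multiplicative and additive power operations. Let $R$ be a partition ring. The coefficientwise internal product of two exponential elements is exponential, as is the series of internal units. With the transfer product as addition, $\log$ preserves sums, products, and units, so its image is a subring of $\prod_k\bar R(k)$. A partition power functor structure on $R$ \cite[Definition 9.1]{MRS} is precisely a map $P=\sum P_mt^m\colon R(1)\to\Exp(R)$ with $P_1=\id$ that preserves sums, products, and units in this sense.

\begin{cor}\label{cor:power}
Let $R$ be a partition ring with $\Prim R(k)\cap I_k=0$ for all $k$; this holds if each $R(k)$ has no $k$-torsion. Then $\log$ is injective. Let $f_k\colon R(1)\to\bar R(k)$ be ring maps with $f_1=\id$. There is a partition power functor structure on $R$ with $q_kP_k=f_k$ if and only if $\sum f_k(a)t^k$ satisfies the condition of Theorem~\ref{thm:image} for all $a$ in a set of ring generators of $R(1)$. The structure is then unique.
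\end{cor}

\begin{proof}
Injectivity follows from the last assertion of Theorem~\ref{thm:step}. The condition says that the ring map $(f_k)$ lands in the image of $\log$. In that case $P=\log^{-1}\circ(f_k)$ is the only possibility, and it has the required properties.
\end{proof}

\section{Wreath power operations and linear congruences}\label{sec:wreath}

In this section we use power operations to extend every primitive element to an exponential element, additively in the primitive. This turns the logarithm into a triangular linear map.

\begin{definition}\label{def:wreath}
\emph{Wreath power operations} on $R$ consist of two pieces of data. The first is an extension of $R$ to all permutation groups. That is, for each finite set $Z$ and subgroup $H\subseteq\Sigma_Z$ there is an abelian group $R(H)$, with $R(\Sigma_\Lambda)=R(\Lambda)$. The relabelling isomorphisms, restrictions, transfers, and external products extend to these groups and satisfy the same identities, including the double coset formula.

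The second is a family of functions $\PP_j\colon R(H)\to R(H\wr\Sigma_j)$, where $H\wr\Sigma_j$ acts on $Z\times[j]$, such that:
\begin{enumerate}[(i)]
\item $\PP_0=1$ and $\PP_1=\id$;
\item $\PP_j$ commutes with relabellings, restrictions, and transfers;
\item $\PP_{a+b}(u)$ restricts to $\PP_a(u)\boxtimes\PP_b(u)$ on $(H\wr\Sigma_a)\times(H\wr\Sigma_b)$;
\item $\PP_j(u+v)=\sum_{a+b=j}\tr_{(H\wr\Sigma_a)\times(H\wr\Sigma_b)}^{H\wr\Sigma_j}\big(\PP_a(u)\boxtimes\PP_b(v)\big)$.
\end{enumerate}
\end{definition}

By (i), (iv), and induction, $\PP_j(0)=0$ for $j>0$.

\begin{example}
Let $S$ be a global power functor and $G$ a finite group. For $R(H)=S(G\wr H)$, conditions (i)--(iv) are among the axioms for $S$ \cite[Section 5.1]{Schwede}. For $R(H)=S(G\times H)$, restrict the power operations along the diagonal $G\times(H\wr\Sigma_j)\to(G\times H)\wr\Sigma_j$. The identities involving transfers are preserved, since each restriction involves a single double coset.

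In the same way, an $H_\infty$-ring spectrum $E$ and a space $X$ give wreath power operations on $E^0((X^Z)_{hH})$ and on $E^0(X\times BH)$; see \cite[Section VIII.1]{BMMS}. Here the operations commute with transfers because they are natural in stable maps, and the extended power of the transfer of a finite cover is the transfer of its extended power.
\end{example}

Assume that $R$ has wreath power operations. For $u\in R(k)$ with $k\geq1$, define
\[
h_j[u]=\tr_{\Sigma_k\wr\Sigma_j}^{\Sigma_{jk}}\PP_j(u)\in R(jk),\qquad\PExp(u)=\sum_{j\geq0}h_j[u]\,t^{jk}=1+ut^k+\cdots.
\]
Condition (iv) gives $h_j[u+v]=\sum_{a+b=j}h_a[u]h_b[v]$, so $\PExp(u+v)=\PExp(u)\PExp(v)$.

\begin{lemma}\label{lem:phi}
For $j,k\geq1$, the formula $\phi_j(q_k(u))=q_{jk}(h_j[u])$ defines an additive map $\phi_j\colon\bar R(k)\to\bar R(jk)$, and $\phi_1=\id$.
\end{lemma}

\begin{proof}
The cross terms in $h_j[u+v]$ lie in $I_{jk}$, so $u\mapsto q_{jk}(h_j[u])$ is additive. Suppose that $u=\tr_\Gamma(v)$ with $\Gamma<\ul k$. By (ii), $h_j[u]$ is the transfer of $\PP_j(v)$ from $\Sigma_\Gamma\wr\Sigma_j$. This subgroup of $\Sigma_{jk}$ is intransitive, so it lies in a proper Young subgroup. Hence $h_j[u]\in I_{jk}$.
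\end{proof}

\begin{lemma}\label{lem:pexp}
If $u\in\Prim R(k)$, then $\PExp(u)$ is exponential.
\end{lemma}

\begin{proof}
Let $a+b=jk$. We compute the restriction of $h_j[u]$ to $\Sigma_a\times\Sigma_b$ by the double coset formula. The set $\Sigma_{jk}/(\Sigma_k\wr\Sigma_j)$ consists of the partitions of $[jk]$ into $j$ blocks of size $k$. An orbit of $\Sigma_a\times\Sigma_b$ on it is determined by the numbers $j_0,\ldots,j_k$, where $j_c$ counts the blocks that meet $[a]$ in $c$ points. The term of this orbit is obtained by relabelling and transferring the restriction of $\PP_j(u)$ to
\[
\prod_{c=0}^k(\Sigma_c\times\Sigma_{k-c})\wr\Sigma_{j_c}\subseteq\Sigma_k\wr\Sigma_j.
\]
By (ii) and (iii), this restriction is $\boxtimes_c\,\PP_{j_c}(\res_{\ul c\sqcup\ul{k-c}}(u))$. As $u$ is primitive, it vanishes unless $j_c=0$ for all $0<c<k$.

If $k\nmid a$, no orbit has this property. If $k\mid a$, exactly one does, and its term is $h_{a/k}[u]\boxtimes h_{b/k}[u]$. These are the required identities in degrees divisible by $k$. In all other degrees both sides vanish.
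\end{proof}

Let $\Phi$ be the endomorphism of $\prod_{k\leq n}\bar R(k)$ given by $\Phi(z)_m=\sum_{jk=m}\phi_j(z_k)$. It is triangular with identity maps on the diagonal, so it is an automorphism.

\begin{theorem}\label{thm:dwork}
Assume that $R$ has wreath power operations, and let $n\leq\infty$. The map
\[
\PExp\colon\prod_{k\leq n}\Prim R(k)\longrightarrow\Exp_n(R),\qquad(u_k)\longmapsto\prod_k\PExp(u_k),
\]
is an isomorphism of groups, and $\log_n\circ\PExp=\Phi\circ\prod_kq_k$. Consequently, $x$ is in the image of $\log_n$ if and only if
\[
\Phi^{-1}(x)_m\in q_m(\Prim R(m))\qquad\text{for all }m\leq n,
\]
and
\[
\ker(\log_n)\cong\prod_{k\leq n}\big(\Prim R(k)\cap I_k\big),\qquad
\coker(\log_n)\cong\prod_{k\leq n}\frac{R(k)}{\Prim R(k)+I_k}.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:group} and~\ref{lem:pexp}, $\PExp$ is a homomorphism into $\Exp_n(R)$. If $u_m$ is the first nonzero entry of $(u_k)$, then the image is $1+u_mt^m+\cdots$, so the map is injective.

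For surjectivity, let $r\in\Exp_n(R)$. Suppose that primitives $u_1,\ldots,u_{m-1}$ have been chosen so that $r\prod_{k<m}\PExp(u_k)^{-1}$ vanishes in degrees $1,\ldots,m-1$. This series is exponential, so its coefficient in degree $m$ is primitive. Take that coefficient as $u_m$ and continue.

Modulo $I_m$, the coefficient of $t^m$ in $\prod_k\PExp(u_k)$ is $\sum_{jk=m}h_j[u_k]$. By Lemma~\ref{lem:phi}, this gives $\log_n\circ\PExp=\Phi\circ\prod_kq_k$. The remaining assertions follow because $\PExp$ and $\Phi$ are isomorphisms.
\end{proof}

\begin{remark}\label{rem:fail}
The formula for the kernel fails for general partition rings. Let $R=\Ao\otimes\F_p$ and $h=\sum h_mt^m\in\Exp_{p^2}(R)$. Then $h^p$ has logarithm zero, while $(h^p)^p=1+h_1^{p^2}t^{p^2}\neq1$. So the kernel of $\log_{p^2}$ is not killed by $p$, although every $R(k)$ is.
\end{remark}

\section{Examples}\label{sec:examples}

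In this section we make the congruences explicit for representation rings and Morava $E$-theory, classify the exponential elements of Burnside rings, and compute the automorphisms of $\cE$.

\subsection{Representation rings}\label{sec:RU}

Let $R(H)=RU(G\times H)$, so that $R(\Lambda)=RU(G)\otimes\Ao(\Lambda)$. Evaluation on a $k$-cycle identifies $\bar R(k)$ with $RU(G)$. A primitive element of $\Ao(k)$ is a rational multiple of $\pi_k$, and the map $h_i\mapsto1$ shows that the multiple is an integer. Hence $q_k(\Prim R(k))=k\,RU(G)$.

A $jk$-cycle $\sigma$ preserves exactly one partition into $j$ blocks of size $k$. It permutes these blocks cyclically, and $\sigma^j$ is a $k$-cycle on each of them. The character of $h_j[u]$ at $(g,\sigma)$ is therefore the character of $u$ at $g^j$ and a $k$-cycle. Thus $\phi_j=\psi^j$. Since $\psi^i\psi^j=\psi^{ij}$, the inverse of $\Phi$ is given by M\"obius inversion, and the congruences of Theorem~\ref{thm:dwork} are \eqref{eq:gauss}.

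For $G=e$, we find that $W=\log(\Exp(\Ao))$ is the ring of ghost vectors of $W(\Z)$. In the usual form of Dwork's congruences \cite{Haz}, it consists of the integer sequences $(a_k)$ with
\begin{equation}\label{eq:W}
a_{pk}\equiv a_k\pmod{p^{v_p(k)+1}}\qquad\text{for all primes }p\text{ and all }k.
\end{equation}

\subsection{Morava $E$-theory}

Let $E$ be a Morava $E$-theory at the prime $p$. Let $F$ be an $E_\infty$-algebra over $E$ that is local with respect to the corresponding Morava $K$-theory, and put $A=\pi_0F$. The partition ring
\[
R(\Lambda)=F^0(B\Sigma_\Lambda)\cong A\otimes_{E^0}E^0(B\Sigma_\Lambda)
\]
has wreath power operations. The group $\Exp(R)$ is the additive group of $\mathbb W_E(A)$, and $\log$ is the ghost map \cite[Sections 2 and 5]{Rezk}.

Let $\cO_d=E^0(B\Sigma_{p^d})/I_{p^d}$, and let $c_d$ be the Euler class of the reduced complex permutation representation of $\Sigma_{p^d}$. Strickland proves that multiplication by $c_d$ is an isomorphism from $\cO_d$ to the primitives in $E^0(B\Sigma_{p^d})$. In degrees that are not powers of $p$, the primitives and the transfer quotients vanish \cite[Theorem 8.6 and Lemma 8.10]{Str}. He also shows that $\bigoplus_mE^\vee_0(B\Sigma_m)$ is a polynomial ring under the product dual to restriction \cite[Section 5]{Str}. The group $\Prim R(m)$ consists of the $A$-valued functionals on the indecomposables of this ring in degree $m$. These form a finite free $E^0$-module, so primitives commute with base change to $A$.

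Theorem~\ref{thm:dwork} now gives a Dwork lemma at every height, with no assumption on the torsion in $A$.

\begin{cor}
There is an isomorphism of groups $\prod_{d\geq0}A\otimes_{E^0}\cO_d\cong\mathbb W_E(A)$ under which the ghost map becomes $(a_d)\mapsto\Phi((c_da_d))$. The kernel and cokernel of the ghost map are isomorphic to the products over $d$ of the kernels and cokernels of multiplication by $c_d$ on $A\otimes_{E^0}\cO_d$.
\end{cor}

The first two conditions for $(x_1,x_p,x_{p^2},\ldots)$ to be a ghost vector are
\[
x_p\equiv\phi_p(x_1)\pmod{c_1},\qquad x_{p^2}\equiv\phi_{p^2}(x_1)+\phi_p\big(x_p-\phi_p(x_1)\big)\pmod{c_2}.
\]

\subsection{Burnside rings}

Let $R(H)$ be the Burnside ring of $H$. In \cite[Section 16.6]{MRS} an exponential element of $R$ is constructed that does not come from $\Ao$. Theorem~\ref{thm:dwork} produces all of them. An element of $R(k)$ is primitive exactly when its marks vanish on intransitive subgroups. The mark homomorphism is injective with finite cokernel, so $\Prim R(k)$ is free of rank $\tau(k)$, the number of conjugacy classes of transitive subgroups of $\Sigma_k$. Therefore
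\[
\Exp(R)\cong\prod_{k\geq1}\Z^{\tau(k)}.
\]
In this example $\PExp$ is substitution into the species of sets, and its inverse is the logarithm of \cite{Joyal}.

\subsection{The universal exponential element}

By \cite[Section 13]{MRS}, there is a torsion-free partition ring $\cE$ with an exponential element $e$ such that $f\mapsto f(e)$ identifies maps of partition rings $\cE\to R$ with $\Exp(R)$. Its transfer quotients are the polynomial rings $\bar\cE(k)=\Z[\xi_k]$, where $\xi_k=q_k(e_k)$.

\begin{prop}
The automorphisms of $\cE$ correspond bijectively to the substitutions $\xi_k\mapsto a_k\xi_k+b_k$ in which $(b_k)$ satisfies \eqref{eq:W} and $a_k=\pm1$ depends only on the parity of $k$. Thus
\[
\Aut(\cE)\cong W(\Z)\rtimes(\Z/2)^2.
\]
\end{prop}

\begin{proof}
The logarithm is injective on $\Exp(\cE)$ by Corollary~\ref{cor:power}. An endomorphism of $\cE$ is therefore determined by its effect on the rings $\Z[\xi_k]$, and a substitution $\xi_k\mapsto f_k(\xi_k)$ arises from an endomorphism exactly when $(f_k)$ lies in the image of $\log$.

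An automorphism must have $f_k=a_k\xi_k+b_k$ with $a_k=\pm1$. The maps $\cE\to\Ao$ classifying the series $1$ and $\sum h_mt^m$ send $\xi_k$ to $0$ and to $1$, respectively. Composing with them shows that $b$ and $a+b$ lie in the ring $W$ of Section~\ref{sec:RU}. Hence $a\in W$.

Conversely, the image of $\log$ for $\cE$ is a subring that contains $(\xi_k)$. It also contains $W$, by means of the map $\Ao\to\cE$. So each substitution with $a\in W^\times$ and $b\in W$ arises from an endomorphism, and so does its inverse.

Finally, by \eqref{eq:W}, a sequence of signs lies in $W$ if and only if $a_{pk}=a_k$ whenever $p$ is odd or $k$ is even. This says that $a_k$ depends only on the parity of $k$.
\end{proof}

The factor $(\Z/2)^2$ is generated by the two involutions found in \cite{MRS}, which classify $e(-t)$ and $e(t)^{-1}$.

\end{document}
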